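\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\N{\mathbb{N}} \def\R{\mathbb{R}} \def\x{\times}
\def\eps{\varepsilon} \def\phi{\varphi}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Stable triangulation of uniform ANRs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melikhov proved that uniform polyhedra are uniform ANRs, and that every separable uniform ANR
acquires the uniform homotopy type of a uniform polyhedron upon multiplication by $\R$.
We remove the factor $\R$ and then obtain an exact converse to the first result: a complete
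separable metric space is a uniform ANR if and only if its product with the unit ball of $c_0$
is uniformly homeomorphic to a completed uniform polyhedron.
These products are classified by their uniform homotopy types and characterized by an embedding
property. The results extend to inseparable spaces.
\end{abstract}

\maketitle

\section{Introduction}

Every ANR has the homotopy type of a polyhedron, which can be taken compact if the ANR is
compact \cite{We}. Infinite-dimensional topology supplies stronger statements, about
homeomorphisms. If $X$ is a complete separable ANR, then $X\x\ell_2$ is an $\ell_2$-manifold
\cite{T1}. Such manifolds are products of polyhedra with $\ell_2$ and are determined by their
homotopy types (see \cite{Sa}). They are recognized among ANRs by the possibility of
approximating maps by closed embeddings \cite{T2}.

A metric space is a {\it uniform ANR} if it is a uniformly continuous retract of a uniform
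neighborhood in every metric space that contains it as a closed uniform subspace.
Responding to a problem of Isbell \cite{Is}, Melikhov \cite{M2} introduced a geometric
realization $|P|$ of a poset $P$ and called it a {\it uniform polyhedron} when $P$ is countable
and conditionally complete (every nonempty subset with an upper bound has a least one).
For a simplicial complex $K$, the space $|K|$ consists of the $[0,1]$-valued functions on the
vertices that attain the value $1$ and are supported on a simplex, with the sup metric.
He proved that uniform polyhedra are uniform ANRs. In the opposite direction, he showed that a
separable uniform ANR $X$ is uniformly $\eps$-homotopy dominated by a uniform polyhedron for each
$\eps>0$, and that $X\x\R$ is uniformly homotopy equivalent to one. The last statement does not
determine the uniform homotopy type of $X$, because $\R$ is not uniformly contractible.

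We prove uniform versions of the factor, triangulation, classification and recognition theorems
recalled above. The role of $\ell_2$ is played by the closed unit ball $Q_0$ of $c_0$.

\subsection{Basic ideas}
An infinite mapping telescope is unbounded, so it is of little use in uniform homotopy theory.
But infinitely many copies of one construction can be carried out side by side without harming
uniform continuity. This allows two applications of the Eilenberg swindle.

First, Mather's trick \cite{Ma} gives $X\x S^1$ a polyhedral homotopy type, and a uniformly
contractible space can be assembled from countably many circles and tori in two steps.
Second, every uniform homotopy equivalence is a composition of thirteen inclusions and projections
of mapping cylinders. This is a torsion-free form of Whitehead's formal deformations
(see \cite{Co}). Since the number of steps is bounded, metric control survives them.

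In a space with enough room for embeddings, each step can be replaced by a homotopy equivalence
with arbitrarily fine control. A back-and-forth argument, of the kind used by Mioduszewski
\cite{Mio} and Elliott \cite{El}, then produces a uniform homeomorphism in the limit.
Unlike the topological proofs (see \cite{DLM} for a short one), this requires no prior
knowledge about homeomorphisms of a model space.

\subsection{Main results}

\begin{maintheorem}\label{A}
Every separable uniform ANR is uniformly homotopy equivalent to $|K|$ for some countable
simplicial complex $K$.
\end{maintheorem}

\begin{maintheorem}\label{B}
A complete separable metric space $X$ is a uniform ANR if and only if $X\x Q_0$ is uniformly
homeomorphic to the completion of $|K|$ for some countable simplicial complex $K$.
\end{maintheorem}

The completion is needed since $|K|$ is $\sigma$-compact. A factor is needed since a compact ANR
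need not be triangulable.

\begin{maintheorem}\label{C}
Let $X$ and $Y$ be complete separable uniform ANRs.

(a) $X\x Q_0$ and $Y\x Q_0$ are uniformly homeomorphic if and only if $X$ and $Y$ are uniformly
homotopy equivalent.

(b) $X$ is uniformly homeomorphic to $X\x Q_0$ if and only if every uniformly continuous map
from a separable metric space to $X$ is a uniform limit of uniform embeddings.
\end{maintheorem}

Ordinary simplicial complexes cannot describe all inseparable spaces, because the unit ball of
$\ell_\infty$ has no base of point-finite uniform covers (see \cite[\S1]{M2}).
This obstacle disappears when simplices are allowed to be infinite sets (Definition
\ref{complex}). Such complexes are still conditionally complete posets.

\begin{maintheorem}\label{D}
Theorems \ref{A}, \ref{B} and \ref{C}(a) hold without separability, if $K$ may be uncountable
and have infinite simplices, $|K|$ is completed, and $Q_0$ is replaced by the unit ball of
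$c_0(\N;\ell_\infty(\Lambda))$ for a sufficiently large set $\Lambda$.
\end{maintheorem}

This calls for the ANR property of uncountable polyhedra, which we obtain in a sharp form.

\begin{maintheorem}\label{E}
Let $P$ be a conditionally complete poset of any cardinality and let $0<\eta<\frac12$.
The completion of $|P|$ is a $\frac2{1-2\eta}$-Lipschitz retract of its $\eta$-neighborhood in
every metric space containing it isometrically. For the countably infinite simplex, no
constant less than $2$ works for any $\eta$.
\end{maintheorem}

A footnote in \cite{M2} asserts the Lipschitz ANR property for countable $P$, with no constant.
Haettel \cite{Ha} proved that the $\ell_\infty$ orthoscheme complex of a bounded graded lattice
is injective. Our retraction adapts Lindenstrauss's retraction $\ell_\infty\to c_0$ \cite{Li}.

\subsection{Balls of Banach spaces}
Isbell's problem asked for applications of infinite-dimensional polyhedra to general uniform
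spaces. The theory above has two consequences that we have not found in the literature.

\begin{maincorollary}\label{F}
(a) For every infinite compact metric space $T$, the closed unit ball of $C(T)$ is uniformly
homeomorphic to $Q_0$.

(b) The closed unit ball of $\ell_2$ is uniformly homeomorphic to the unit sphere of $\ell_2$.
\end{maincorollary}

In contrast with (a), the spaces $C[0,1]$ and $c_0$ are not uniformly homeomorphic \cite{JLS}.
The Lipschitz version of (b) is a well-known problem (see \cite{BL}, \cite{Iv}). We do not
solve it: our limit process gives no estimate for the moduli of continuity.

\section{Controlled homotopy equivalences}

From now on, {\it maps}, homotopies, retractions, embeddings and homeomorphisms are understood
in the uniform sense. We write $\simeq$ for homotopy and homotopy equivalence, and $\cong$ for
homeomorphism. Unless stated otherwise, spaces are nonempty, complete and bounded (replace $d$
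by $\min(d,1)$ if necessary), and {\it ANR} means complete uniform ANR. Products carry the
maximum metric, $I=[0,1]$, and $\N$ is uniformly discrete. A {\it $\delta$-homotopy} has tracks
of diameter $\le\delta$. Constants implied by $O(\cdot)$ are absolute.

A bounded map into $\ell_\infty(\Lambda)$ extends from any subspace of a metric space: apply
McShane's formula, with a concave modulus of continuity, to each coordinate. Hence a closed
bounded set $X\subset\ell_\infty(\Lambda)$ is an ANR if and only if there is a retraction $r$ of
a uniform neighborhood onto $X$. In that case maps into $X$ extend over uniform neighborhoods.
Also, $\lambda(x,y,t)=r((1-t)x+ty)$ shows that sufficiently close maps into $X$ are
$\delta$-homotopic. Retracts and finite products of ANRs are ANRs, and so is $\N$.

The next lemma collects facts from \cite{M1}; we include short proofs.

\begin{lemma}\label{basic}
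(a) Let $A\subset X$ be ANRs and $\eta>0$. There is an $\eta$-homotopy $H_t\colon X\to X$,
fixed on $A$, such that $H_0=\id$ and $H_1$ sends a uniform neighborhood of $A$ into $A$.
Moreover, $X^+=X\x0\cup A\x I$ is a retract of $X\x I$.

(b) Suppose that for each $\eps>0$ there are an ANR $Y$ and maps $u\colon X\to Y$,
$d\colon Y\to X$ with $du$ $\eps$-homotopic to $\id_X$. Then $X$ is an ANR.

(c) If $X$ is a possibly incomplete uniform ANR, then its completion $\bar X$ is an ANR and
$X\simeq\bar X$.
\end{lemma}

\begin{proof}
(a) For small $\theta$, let $\rho$ retract the $2\theta$-neighborhood of $A$ onto $A$. Let
$\chi\colon X\to I$ be $1$ on the $\theta$-neighborhood and $0$ off the $2\theta$-neighborhood.
Put $H_t(x)=\lambda(x,\rho(x),t\chi(x))$, and $H_t(x)=x$ where $\chi=0$.
With $u(x)=\min(1,\dist(x,A)/\theta)$, the retraction onto $X^+$ is the usual one,
$(x,t)\mapsto\big(H_{\min(1,t/u(x))}(x),(t-u(x))_+\big)$. It is uniformly continuous because
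the tracks of $H$ are uniformly small near $A$.

(b) Let $U(\theta)$ be the closed $\theta$-neighborhood of $X$ in $\ell_\infty(\Lambda)$.
Extending $u$, we get $\theta\le\eps$ and a map $r\colon U(\theta)\to X$ that moves points by
at most $2\eps$ and whose restriction to $X$ is $\eps$-homotopic to the identity. Choose such
$\eps_n,\theta_n,r_n$ with $\eps_{n+1}=\theta_n/3$. For $x\in U(\theta_{n+1})$ the segment
$[x,r_{n+1}(x)]$ lies in $U(\theta_n)$. So $r_n\simeq r_nr_{n+1}\simeq r_{n+1}$ on
$U(\theta_{n+1})$, through maps that move points by $O(\eps_n)$. Run this homotopy as
$\dist(x,X)$ decreases from $\theta_{n+1}$ to $\theta_{n+2}$, and use the identity on $X$.
The result is uniformly continuous off each $U(\theta)$ and tends uniformly to the identity
near $X$. Hence it is a retraction $U(\theta_2)\to X$.

(c) The set $X\x0$ is closed in $X\x0\cup\ell_\infty(\Lambda)\x(0,1]$. A retraction of a uniform
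neighborhood onto it extends to a retraction $r$ of a uniform neighborhood of $\bar X\x0$ in
$\ell_\infty(\Lambda)\x I$. For small $t>0$, the maps $r(\cdot,t)$ send $\bar X$ into $X$.
\end{proof}

\begin{definition}[Adjunction spaces]
Let $D$ be a cell, with points written as $ru$, where $r\in I$ and $u\in\partial D$.
Let $Y$, $Z$ be subsets of Banach spaces and $\phi\colon Z\x\partial D\to Y$ a map.
We metrize $Y\cup_\phi(Z\x D)$ by means of the coordinates
$$y\mapsto(y,0,0,0),\qquad (z,ru)\mapsto\big(r\phi(z,u),\,(1-r)z,\,(1-r)ru,\,1-r\big).$$
This space is complete and has the {\it gluing property}: for any space $T$, a function on its
product with $T$ is a map as soon as its pullbacks to $Y\x T$ and $Z\x D\x T$ are.
Indeed, if two nearby points stay away from $r=1$, then their coordinates $(z,ru)$ are close;
otherwise they can be replaced by nearby points of $Y$. Thus the uniformity is the quotient one,
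as in \cite{M1}.

The {\it mapping cylinder} of $g\colon Z\to Y$ is $M(g)=Y\x0\x0\cup\{(g(z),tz,t)\}$, which has
the gluing property for the same reason. We write $[z,t]$ for $(g(z),tz,t)$ and
$\rho\colon M(g)\to Y$ for the projection. If $g$ is an embedding with image $A$, then
$M(g)\cong Y\x0\cup A\x I$.

The {\it double mapping cylinder} of $Y_1\leftarrow Z\to Y_2$ is obtained by attaching $Z\x I$
to $Y_1\sqcup Y_2$. Its homotopy type is unchanged if the maps are replaced by homotopic ones,
or the spaces by homotopy equivalent ones. If the maps are inclusions of ANRs and
$Y_1\cup_ZY_2$ is given a metric with the gluing property, then the double mapping cylinder is
homotopy equivalent to this union. The standard proofs of these facts \cite[Chapter 7]{Br} use
the retraction in Lemma \ref{basic}(a) and finitely many concatenations and reparametrizations,
so they apply here unchanged.
\end{definition}

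\begin{definition}[$\delta$-equivalence]
A map $f\colon X\to Y$ is a {\it $\delta$-equivalence} if there is a map $g\colon Y\to X$ such
that $fg$ is $\delta$-homotopic to $\id_Y$, and $gf\simeq\id_X$ by a homotopy whose composition
with $f$ is a $\delta$-homotopy. Then $f\x\id_T$ is also a $\delta$-equivalence.
The projections $M(g)\to Y$ and $Y\x C\to Y$, for $C$ bounded and convex, are
$\delta$-equivalences for all $\delta$.
\end{definition}

\begin{lemma}\label{compose}
For each $\delta$-equivalence $f\colon Y\to Y'$ there is a $\delta'>0$ such that $ff'$ is a
$2\delta$-equivalence for every $\delta'$-equivalence $f'\colon X\to Y$.
\end{lemma}

\begin{proof}
Let $f$ send $\delta'$-close points to $\delta/3$-close points. Let $g,g'$ be the inverses and
$H\colon gf\simeq\id$. The homotopy $ff'g'g\simeq fg\simeq\id$ has tracks of diameter
$\le4\delta/3$. Consider $g'gff'\simeq g'f'\simeq\id$, whose first stage is $g'H_tf'$. Since
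$ff'g'H_tf'$ is $\delta/3$-close to $fH_tf'$, the images of the tracks under $ff'$ have diameter
$\le(\delta+2\delta/3)+\delta/3$.
\end{proof}

\section{Polyhedra as Lipschitz retracts}

\begin{definition}[Complexes]\label{complex}
A {\it complex} on a set $S$ is a nonempty family $K$ of nonempty subsets of $S$, called
simplices, that is closed under passing to nonempty subsets. It is {\it ordinary} if $S$ is
countable and all simplices are finite. Put
$$[K]=\big\{x\in I^S:\ \sup x=1\text{ and }\{x>t\}\in K\text{ for all }t\in(0,1)\big\}.$$
This is a closed subset of $\ell_\infty(S)$. Let $[K]^\circ$ consist of those $x\in I^S$ that
attain $1$ and have $\supp x\in K$. The maps $x\mapsto\min\big(1,(x-t)_+/(1-2t)\big)$, for
$0<t\le\frac14$, push $[K]$ into $[K]^\circ$. So $[K]^\circ$ is dense in $[K]$ and homotopy
equivalent to it.

The realization $|K|$ of the poset $K$ is isometric to the set of finitely-valued functions in
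$[K]^\circ$ \cite[\S2]{M2}. Thus $[K]$ is the completion of $|K|$, and $|K|=[K]^\circ$ for
ordinary $K$.

A simplicial map $f\colon K\to L$ induces the $1$-Lipschitz map $f_*\colon[K]\to[L]$ given by
$(f_*x)_w=\sup_{f(v)=w}x_v$, where $\sup\emptyset=0$. If two maps $F,G$ into $[L]$ are such
that $\max(F,G)$ also takes values in $[L]$, then the linear homotopies
$F\simeq\max(F,G)\simeq G$ stay in $[L]$. We call this the {\it max-homotopy}.
\end{definition}

\begin{lemma}\label{lip}
For $\eta<\frac12$, the space $[K]$ is a $\frac2{1-2\eta}$-Lipschitz retract of its
$\eta$-neighborhood in $\ell_\infty(S)$. In particular, it is an ANR.
\end{lemma}

\begin{proof}
Let $\sigma(x)=\sup x$ and $\tau(x)=\inf\{t>0:\{x>t\}\in K\cup\{\emptyset\}\}$. These functions
are $1$-Lipschitz and equal $1$ and $0$, respectively, on $[K]$. So $\sigma-\tau\ge1-2\eta$ on
the neighborhood, and $r(x)=(x-\tau(x))_+/(\sigma(x)-\tau(x))$ retracts it onto $[K]$.

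Suppose that $\theta=r(x)_v>\theta'=r(x')_v$. Then $x_v=(1-\theta)\tau(x)+\theta\sigma(x)$ and
$x'_v\le(1-\theta')\tau(x')+\theta'\sigma(x')$. Therefore
$$(\theta-\theta')(\sigma(x')-\tau(x'))\le(1-\theta)\tau(x')+\theta\sigma(x')-x'_v
\le x_v+\|x-x'\|-x'_v\le2\|x-x'\|.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
By definition, $|P|\subset I^P$ is the union of the convex hulls of finite chains, where $p$ is
identified with the characteristic function of $\{q:q\le p\}$. Let $K$ be the complex of all
nonempty subsets of $P$ that have an upper bound. Then $|P|\subset[K]$. For $x\in[K]$ put
$$c(x)_p=\sup\big\{t\in(0,1):\ p\le\sup\nolimits_P\{x>t\}\big\}.$$
If $\|x-y\|\le\delta$, then $\{x>t\}\subset\{y>t-\delta\}$; hence $c$ is $1$-Lipschitz.
It fixes $|P|$ and sends the finitely-valued functions of $[K]^\circ$ into $|P|$. So $c$
retracts $[K]$ onto the closure of $|P|$. Now compose $c$ with the retraction of Lemma
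\ref{lip}, and use that $1$-Lipschitz maps into $\ell_\infty(P)$ extend with the same constant.

For the lower bound let $K$ consist of all nonempty finite subsets of $\{0,1,2,\dots\}$. The
point $y=(1,\eta,\eta,\dots)$ is at distance $\eta$ from each $e_0+2\eta e_n\in[K]$, $n\ge1$.
Its image $z$ under a retraction lies in $c_0$, so
$\liminf\|z-e_0-2\eta e_n\|\ge2\eta$.
\end{proof}

\section{Polyhedral homotopy type}

Call a space {\it polyhedral} if it is homotopy equivalent to some $[K]$. This section can be
read in two ways, with arbitrary complexes or with ordinary ones, since all its constructions
preserve ordinary complexes. Finite disjoint unions of polyhedral spaces are polyhedral, and so
are their products with $\N$.

\begin{lemma}\label{cyl}
A double mapping cylinder of polyhedral spaces is polyhedral.
\end{lemma}

\begin{proof}
We first subdivide. Fix $n$, and call a function on $S$ a {\it grid point} if its values lie in
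$\{0,\frac1n,\dots,1\}$. A {\it cube} is a set $\{x:b\le x\le c\}$, where $b\le c\le b+\frac1n$
are grid points, $b$ attains $1$, and $\supp c\in K$. Cubes lie in $[K]^\circ$. Each
$x\in[K]^\circ$ lies in a smallest cube $q_x$, obtained by rounding down and up. Let $K_n$ be
the complex whose simplices are the nonempty sets of grid points contained in a cube. Define
Lipschitz maps $p\colon[K_n]^\circ\to[K]^\circ$ and $s\colon[K]^\circ\to[K_n]^\circ$ by
$$p(y)_v=\sup_a\min(y_a,a_v),\qquad s(x)_a=\min\big(1,\,2(1-n\|x-a\|)_+\big).$$
If $y$ is supported in a cube $q$, then $p(y)\in q$. The function $s(x)$ is supported in $q_x$
and equals $1$ at a nearest rounding of $x$. Hence $ps\simeq\id$ linearly, and $sp\simeq\id$ by
the max-homotopy. So $p$ extends to a homotopy equivalence $[K_n]\to[K]$.

Given a map $F\colon[K]\to[L]$, choose $n$ so that points at distance $\le1/n$ have images at
distance $<1/4$. For each vertex $a$ of $K_n$ pick a vertex $f(a)$ of $L$ with
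$F(a)_{f(a)}>3/4$. For $y\in[K_n]^\circ$ we have $f(\supp y)\subset\{Fp(y)>1/2\}$. Thus $f$ is
simplicial and $Fp\simeq f_*$ by the max-homotopy.

It therefore suffices to treat simplicial maps $f_i\colon K\to L_i$, $i=1,2$, where the three
vertex sets are disjoint. Let $T_i$ consist of the nonempty sets $\sigma\cup\tau$ with
$\sigma\in K\cup\{\emptyset\}$ and $f_i(\sigma)\cup\tau\in L_i$. The simplicial retraction
$f_i\cup\id\colon T_i\to L_i$ induces a homotopy equivalence, by the max-homotopy, and extends
$f_i$. So our double mapping cylinder is homotopy equivalent to that of
$[T_1]\supset[K]\subset[T_2]$.

The union $[T_1\cup T_2]=[T_1]\cup[T_2]$ has the gluing property. Indeed, if $x\in[T_1]$ is
$\eta$-close to $[T_2]$, where $\eta<1$, then deleting its $L_1$-coordinates moves it by at
most $\eta$ into $[K]$. Hence the double mapping cylinder is homotopy equivalent to
$[T_1\cup T_2]$.
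\end{proof}

\begin{theorem}\label{dominated}
If there are maps $u\colon X\to[K]$ and $d\colon[K]\to X$ with $du\simeq\id$, then $X$ is
polyhedral.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the class of spaces $Y$ such that $X\x Y$ is polyhedral. It is closed under
homotopy equivalence, finite disjoint unions, products with $\N$ and, by Lemma \ref{cyl},
double mapping cylinders. We must show that it contains a point.

We begin with Mather's trick. The mapping tori of $du$ and $ud$ are both homotopy equivalent to
the cyclic union of the mapping cylinders of $u$ and $d$. The first is homotopy equivalent to
$X\x S^1$. The second is the double mapping cylinder of two maps $[K]\sqcup[K]\to[K]$.
So $S^1\in\mathcal C$. The torus is a double mapping cylinder of two maps
$S^1\sqcup S^1\to S^1$, so it also belongs to $\mathcal C$.

Countable wedges below carry the quotient uniformity. Thus a pointed homotopy applied to all
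summands at once is uniformly continuous. Take the double mapping cylinder of
$S^1\leftarrow\N\x S^1\to\N\x S^1$, where the left map is constant and the right one is
$(n,z)\mapsto(n,*)$. It is homotopy equivalent to $S^1\vee\bigvee_\N(S^1\vee S^2)$. After
renumbering the circles, this is $\bigvee_\N(S^1\vee S^2)$. The space
$G=(S^1\x S^1)/(S^1\x*)$ is pointed homotopy equivalent to $S^1\vee S^2$. Hence
$\bigvee_\N G\in\mathcal C$.

Finally take the double mapping cylinder of
$\bigvee_\N G\leftarrow\N\x S^1\x S^1\to\N\x S^1$, where the left map is the quotient map and
the right one forgets the last factor. It belongs to $\mathcal C$, and it is
$\bigvee_\N(S^1\x D^2)/(S^1\x*)$, where $*\in\partial D^2$. Contracting $D^2$ to $*$ contracts
this space to a point.
\end{proof}

\begin{theorem}\label{type}
Every ANR $X$ is homotopy equivalent to some $[K]$. If $X$ is separable, then $K$ can be taken
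ordinary.
\end{theorem}

\begin{proof}
Embed $X$ in a cube $I^J$ with the sup metric, and let $r$ retract its closed
$\eta$-neighborhood onto $X$. Put $\theta=\eta/6$. Take a cover of $X$ by nonempty sets $U_v$
of diameter $\le\eta$ such that every open $\theta$-ball lies in some $U_v$. If $(z_n)$ is a
dense sequence in $X$, the nonempty sets among
$B(z_n,3\theta)\setminus\bigcup_{k<n}B(z_k,\theta)$ form such a cover, which is countable and
point-finite. (For the ball about $x$, take the first $n$ with $d(x,z_n)<2\theta$.)

Let $K$ consist of the nonempty sets of indices whose $U_v$ have a common point. Pick
$x_v\in U_v$ and put
$$u(x)_v=\min\big(1,\dist(x,X\setminus U_v)/\theta\big),\qquad
e(y)_j=\sup_v\min\big(y_v,(x_v)_j\big).$$
Both maps are Lipschitz, and $u(X)\subset[K]^\circ$. For $y\in[K]^\circ$, the point $e(y)$ is
$\eta$-close to every common point of the sets $U_v$, $v\in\supp y$. So $d=re$ is defined on
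$[K]$, and $r$ carries the linear homotopy to a homotopy $du\simeq\id$. Apply Theorem
\ref{dominated}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{basic}(c) and Theorem \ref{type}, $X\simeq\bar X\simeq[K]\simeq|K|$.
\end{proof}

\section{Z-sets and mapping cylinders}

A closed set $A\subset X$ is a {\it Z-set} if there is a homotopy $\Theta_t\colon X\to X$ with
$\Theta_0=\id$ such that $\Theta(X\x[t,1])$ is at positive distance from $A$ for each $t>0$.

\begin{lemma}\label{collar}
Let $A\subset X$ be ANRs, where $A$ is a Z-set. For each $\delta>0$ there is a
$\delta$-equivalence $R\colon X\to X^+=X\x0\cup A\x I$ whose first coordinate is
$\delta$-close to $\id_X$.
\end{lemma}

\begin{proof}
Write $D(x)=\dist(x,A)$ and fix a large integer $N$. Take a $\frac1N$-homotopy $H$ as in Lemma
\ref{basic}(a), and a positive $d_0\le\frac1N$ such that $H_1(x)\in A$ when $D(x)\le d_0$.
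Choose positive numbers $d_1,\tau_0,d_2,\tau_1,\dots$ in this order, with $\tau_i\le1$
decreasing and $d_{i+1}\le d_i/2$, so that for all $i\ge0$ and all $x$:
\begin{itemize}
\item $D(x)\le d_{i+1}$ implies $D(H_tx)\le d_i$ for all $t$;
\item $d(\Theta_tx,x)\le d_{i+1}/2$ for $t\le\tau_i$;
\item $D(\Theta_tx)\ge d_{i+2}$ for $t\ge\tau_i$.
\end{itemize}
The first condition can be met because $H$ is uniformly continuous and fixes $A$.

Let $\ell(x)\in[0,N]$ be the piecewise linear function of $D(x)$ that equals $i$ at $D(x)=d_i$,
for $0\le i\le N$, and is constant outside $[d_N,d_0]$. Let $\tau(c)$, $c\in[0,N]$, interpolate
linearly between the values $\tau(i)=\tau_i$. The choices above give
\begin{enumerate}
\item $\ell(H_tx)\ge\ell(x)-2$;
\item $\ell(\Theta_{\tau(c)}x)\le c+3$;
\item if $t\le\tau(c)$ and $\ell(x)\ge c-2$, then $\ell(\Theta_tx)\ge c-4$;
\item if $t\le\tau(c)$ and $\ell(x)\le c$, then $\ell(\Theta_tx)\le c+2$.
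\end{enumerate}
Here (1) is immediate from the first condition. For the others let $i=\lfloor c\rfloor$, so that
$\tau_{i+1}\le\tau(c)\le\tau_i$. In (2) the distance from $A$ is at least $d_{i+3}$. In (3),
which is trivial for $i<4$, it is at most $d_{i-2}+d_{i+1}/2\le d_{i-3}$. In (4), which is
trivial for $c=N$, it is at least $d_{i+1}/2\ge d_{i+2}$.

Define
$$R(x)=\big(H_1x,\ \ell(x)/N\big),\qquad G(x,u)=\Theta_{\tau(Nu)}x.$$
If $\ell(x)>0$, then $H_1x\in A$, so $R$ takes values in $X^+$. If $(x,u)\in X^+$, then
$\ell(x)\ge Nu$. By (2) and (3), $RG$ is $\frac4N$-close to the identity. Since $X^+$ is an ANR
that does not depend on $N$, the map $RG$ is $\delta$-homotopic to the identity for large $N$.

With $c=\ell(x)$, join $x$ to $GR(x)$ by the path $\Theta_{s\tau(c)}x$ followed by the path
$\Theta_{\tau(c)}H_sx$, $s\in I$. This defines a homotopy $\id\simeq GR$. By (1)--(4), $\ell$
stays in $[c-4,c+3]$ along both paths. They also stay within $\frac2N$ of $x$. Hence their
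images under $R$ stay within $\frac4N$ of $R(x)$.
\end{proof}

\begin{definition}[Universal spaces]\label{univ}
In this section and the next, $V$ is a nonzero Banach space whose closed unit ball $E$ is an ANR
and admits an embedding $\N\x E\x E\to E$. We put
$$C=\{(v,t)\in V\x\R:\ \|v\|\le t\le1\}.$$
This cone is convex, and it is an ANR, being a retract of $E\x I$. A space $X$ is
{\it $V$-universal} if it embeds in $E$ and every map from a subspace of $E$ to $X$ is a
uniform limit of embeddings. This is the uniform analogue of Toru\'nczyk's condition \cite{T2}.
\end{definition}

\begin{proposition}\label{expand}
Let $g\colon Z\to Y$ be a map of ANRs, where $Z$ embeds in $E$. Then $M(g)$ is an ANR. For each
$\delta>0$ there is a $\delta$-equivalence $F\colon Y\x C\to M(g)$ such that $\rho F$ is
$\delta$-close to the projection onto $Y$.
\end{proposition}

\begin{proof}
Assume $Z\subset E$. The embedding $\tilde g(z)=(g(z),(z,1))$ has as its image a Z-set in
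$Y\x C$, as witnessed by $\Theta_t(y,c)=(y,(1-t)c)$. Lemma \ref{collar} gives a
$\delta'$-equivalence $R\colon Y\x C\to M(\tilde g)$ for every $\delta'$.

Define $\kappa\colon M(\tilde g)\to M(g)$ by $(y,c)\mapsto y$ and $[z,t]\mapsto[z,t]$.
For small $\eta>0$, define a homotopy $G_s$ of $M(\tilde g)$ by $G_s(y,c)=(y,(1-s)c)$ and
$$G_s[z,t]=\begin{cases}\big(g(z),(1-s+t/\eta)(z,1)\big),&t\le s\eta,\\
[z,(t-s\eta)/(1-s\eta)],&t\ge s\eta.\end{cases}$$
Then $G_0=\id$ and $G_1=G\kappa$ for a map $G\colon M(g)\to M(\tilde g)$. Also
$\kappa G_s=\sigma_s\kappa$, where the homotopy $\sigma_s$ of $M(g)$ fixes $Y$ and changes only
the cylinder parameter, by at most $\eta$. In particular $\kappa G=\sigma_1$. Thus $\kappa$ is a
$\delta$-equivalence for every $\delta$.

By Lemma \ref{compose}, $F=\kappa R$ is as required when $\delta'$ is small. Lemma
\ref{basic}(b) now shows that $M(g)$ is an ANR.
\end{proof}

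\begin{proposition}\label{absorb}
Let $X$ be a $V$-universal ANR. For all $k\ge1$ and $\delta>0$ there is a $\delta$-equivalence
$X\to X\x C^k$ whose first coordinate is $\delta$-close to $\id_X$.
\end{proposition}

\begin{proof}
By induction and Lemma \ref{compose}, it suffices to take $k=1$. Let $Z=X\x E$, with projection
$p\colon Z\to X$. We first approximate $p$ by an embedding onto a Z-set.

The pairs of maps $s\colon Z\to X$ and $\Theta\colon X\x I\to X$ with $\Theta_0=\id$ form a
complete space in the sup metric. Let $\mathcal U_n$ be the set of pairs such that
\begin{itemize}
\item for some $\theta>0$, $d(s(z),s(z'))<\theta$ implies $d(z,z')\le1/n$;
\item $s(Z)$ is at positive distance from $\Theta(X\x[1/n,1])$.
\end{itemize}
This set is open. To see that it is dense, approximate $s\sqcup\Theta$ by an embedding
$s'\sqcup\Theta'$ of $Z\sqcup(X\x I)$, and replace $\Theta'_t(x)$ by
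$\lambda(\Theta_t(x),\Theta'_t(x),\min(nt,1))$. By Baire's theorem, there are embeddings $s$
arbitrarily close to $p$ whose images are Z-sets.

Choose such an $s$ and an $\eta$-homotopy $L$ from $s$ to $p$. We identify $M(p)$ with $X\x C$
by $[(x,e),t]\mapsto(x,t(e,1))$. Define $\kappa\colon M(s)\to M(p)$ to be the identity on $X$,
and put
$$\kappa[z,t]=L(z,t/\eta)\ \text{ for }t\le\eta,\qquad
\kappa[z,t]=[z,(t-\eta)/(1-\eta)]\ \text{ for }t\ge\eta.$$
The reverse of $L$ defines $\kappa'\colon M(p)\to M(s)$ in the same way. The compositions
$\kappa\kappa'$ and $\kappa'\kappa$ are homotopic to the identities, by cancelling $L$ against
its reverse and reparametrizing. These homotopies fix $X$. Measured in $X\x C$ (after applying
$\kappa$, for the second one), the track of $[z,t]$ has its $X$-coordinate in $L(z\x I)$, while
its $C$-coordinate varies by $O(\eta)$. So $\kappa$ is an $O(\eta)$-equivalence.

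Lemma \ref{collar} gives a $\delta'$-equivalence $R\colon X\to M(s)$ for every $\delta'$.
The first coordinate of $\kappa R$ is $(\eta+\delta')$-close to the identity. Choose $\eta$
small, and then $\delta'$ small as in Lemma \ref{compose}.
\end{proof}

\section{Approximation by homeomorphisms}

We call the inclusion $Y\to M(g)$ an {\it expansion} and the projection $M(g)\to Y$ a
{\it collapse}. The domain of $g$ is their {\it base}.

\begin{definition}[Equivalence over a control map]
Let $\pi$ be a bounded map from $A\sqcup B$ to a normed space, and let $\eps>0$. A map
$h\colon A\to B$ is an {\it $\eps$-equivalence over $\pi$} if there is a map $k\colon B\to A$
such that $\pi h$ and $\pi k$ are $\eps$-close to $\pi$, and there are homotopies
$kh\simeq\id$, $hk\simeq\id$ whose compositions with $\pi$ are $\eps$-homotopies.
\end{definition}

\begin{lemma}\label{swindle}
An $\eps$-equivalence $h\colon A\to B$ over $\pi$ is a composition
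$A=Y_0\to\dots\to Y_{13}=B$ of expansions and collapses, each with base $A$, $\N\x A$,
$\N\x B$, $\N\x A\x I$ or $\N\x B\x I$. Moreover, $\pi$ extends to bounded maps on all $Y_i$,
compatible with the inclusions, so that in each step the projection of the larger space onto
the smaller one changes $\pi$ by $O(\eps)$.
\end{lemma}

\begin{proof}
Recall how to {\it reattach} a cylinder. Let $\phi_0,\phi_1\colon Z\x\partial I\to Y$ be
homotopic. Attach $Z\x I\x I$ to $Y$ along $Z\x\partial I\x I$ by the homotopy. The result
contains both spaces $Y\cup_{\phi_j}(Z\x I)$. Since a square with three marked sides is
homeomorphic to a square with one marked side, the result is a mapping cylinder, with base
$Z\x I$, over each of them. So they are related by an expansion and a collapse, both fixing $Y$.

Put $A'=\N\x A$ and $B'=\N\x B$, with $h$ and $k$ acting on each copy. Let $Y$ be either $A$ or
$M(h)$, the latter containing $A$ as its top. Let $\alpha\colon A'\to A\subset Y$ be the
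projection. Write $Y[f_0,f_1;g_0,g_1]$ for $Y\sqcup A'\sqcup B'$ with $A'\x I$ attached by the
maps $f_0,f_1$ and $B'\x I$ attached by $g_0,g_1$. Consider the spaces
$$Y,\qquad Y[\alpha,\id_{A'};\id_{B'},k],\qquad Y[\alpha,h;\id_{B'},k],\qquad
Y^\sharp=Y[\alpha,h;\alpha k,k].$$
The second arises from the first by two expansions, namely the mapping cylinders of $\alpha$ and
$k$. The third arises by reattaching $A'\x I$ along $\id_{A'}\simeq kh\simeq h$, where the last
homotopy runs through $B'\x I$. The fourth arises by reattaching $B'\x I$ along
$\id_{B'}\simeq hk\simeq\alpha k$, where the last homotopy runs through $A'\x I$. So $Y$ and
$Y^\sharp$ are related by six moves fixing $Y$.

Now $Y^\sharp$ is $Y$ together with countably many copies of $M(h)$ and of $M(k)$, whose tops
are attached to $A$ by $\id_A$ and $k$, respectively. Hence $A^\sharp=M(h)^\sharp$, after
renumbering the copies of $M(h)$. Go from $A$ to $A^\sharp$ in six moves, return from
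$M(h)^\sharp$ to $M(h)$ in six moves, and collapse $M(h)$ onto $B$. The composition is $h$.

Every space here is built from copies of $A$, $B$, $A'$, $B'$ by attaching finitely many sets
$Z\x D$, where $Z$ is one of these four spaces and $D$ is $I$ or $I^2$. Pull $\pi$ back to $A'$
and $B'$, and extend it over $Z\x D$ by $\pi(z,ru)=(1-r)\pi(z)+r\pi(\phi(z,u))$. The hypothesis
shows that all the attaching maps above satisfy $\|\pi\phi(z,u)-\pi(z)\|=O(\eps)$, first for
$D=I$ and then for $D=I^2$. So $\pi(z\x D)$ has diameter $O(\eps)$. Each projection moves a
point only within one set $z\x D$.
\end{proof}

\begin{proposition}\label{improve}
There is an absolute constant $c$ with the following property. Let $A$ and $B$ be ANRs that
embed in $E$, with $A$ $V$-universal, and let $h\colon A\to B$ be an $\eps$-equivalence over
$\pi$. Then for every $\delta>0$, $h$ is homotopic to a $\delta$-equivalence $F\colon A\to B$
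such that $\pi F$ is $c\eps$-close to $\pi|_A$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{swindle}. The bases are ANRs that embed in $E$. By induction all $Y_i$ are
ANRs: use Proposition \ref{expand} for an expansion, and note that a collapse is a retraction.

Let $\mathrm{pr}\colon Y_{i-1}\x C\to Y_{i-1}$ be the projection. For each $i$ and each
$\delta'>0$ there is a $\delta'$-equivalence $F_i\colon Y_{i-1}\x C\to Y_i$ which is homotopic
to the $i$th move composed with $\mathrm{pr}$, and for which $\pi F_i$ is $O(\eps)$-close to
$\pi\,\mathrm{pr}$. For a collapse, take $F_i=\rho\,\mathrm{pr}$. For an expansion, use
Proposition \ref{expand}, with $\rho F_i$ so close to $\mathrm{pr}$ that these maps are
homotopic and their compositions with $\pi$ are $\eps$-close.

Let $F_0\colon A\to A\x C^{13}$ be given by Proposition \ref{absorb}, and put
$$F=F_{13}\circ(F_{12}\x\id_C)\circ\dots\circ(F_1\x\id_{C^{12}})\circ F_0.$$
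Choose $F_{13},F_{12},\dots,F_0$ in this order, each fine enough for Lemma \ref{compose} to make
$F$ a $\delta$-equivalence. We also take the first coordinate of $F_0$ so close to $\id_A$ that
it is homotopic to $\id_A$ and changes $\pi$ by at most $\eps$. Then $F\simeq h$, and the
fourteen errors in $\pi$ add up to $O(\eps)$.
\end{proof}

The topological prototype of the next statement is Ferry's $\alpha$-approximation theorem
\cite{Fe}.

\begin{theorem}\label{classify}
Let $A$ and $B$ be $V$-universal ANRs. Every $\delta$-equivalence $A\to B$ is $3c\delta$-close
to a homeomorphism. Every homotopy equivalence $A\to B$ is homotopic to a homeomorphism.
\end{theorem}

\begin{proof}
Let $f\colon A\to B$ be a $\delta$-equivalence. Embed $B$ isometrically in a normed space, and
let $\pi$ be $f$ on $A$ and the inclusion on $B$. The inverse of $f$ is a $\delta$-equivalence
over $\pi$. By Proposition \ref{improve}, for every $\delta'>0$ there is a
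$\delta'$-equivalence $f'\colon B\to A$ with $d(ff',\id_B)\le c\delta$. The same holds with $A$
and $B$ interchanged.

Starting with $f_1=f$ and $\delta_1=\delta$, we thus construct $\delta_n$-equivalences $f_n$,
going from $A$ to $B$ for odd $n$ and from $B$ to $A$ for even $n$, with
$$d(f_nf_{n+1},\id)\le c\delta_n.$$
We choose $\delta_{n+1}\le\delta_n/2$ after $f_n$ and before $f_{n+1}$, so that $f_n$ sends
$3c\delta_{n+1}$-close points to $c\delta_n$-close points. Then
$$d(f_{n+2},f_n)\le d(f_{n+2},f_nf_{n+1}f_{n+2})+d(f_nf_{n+1}f_{n+2},f_n)\le2c\delta_n.$$
By completeness, the odd terms converge uniformly to a map $F\colon A\to B$ and the even terms
to a map $G\colon B\to A$. Each $f_n$ is within $2c\delta_n(1+\frac14+\dots)\le3c\delta_n$ of
its limit. For odd $n$,
$$d(f_nG,\id)\le d(f_nG,f_nf_{n+1})+c\delta_n\le2c\delta_n.$$
Hence $FG=\id$. The even $n$ give $GF=\id$. Both $F$ and $G$ are uniformly continuous, being
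uniform limits of maps. This proves the first assertion.

By Proposition \ref{improve} with $\pi=0$, a homotopy equivalence is homotopic to a
$\delta$-equivalence for any $\delta$. For small $\delta$, maps into $B$ that are
$3c\delta$-close are homotopic. This proves the second assertion.
\end{proof}

\section{Universal balls and polyhedra}

We treat two cases together. In the {\it separable case}, $\Lambda=\N$ and $W=c_0$. In the
{\it general case}, $\Lambda$ is an infinite set and $W=\ell_\infty(\Lambda)$. Let
$V=c_0(\N;W)$ be the space of null sequences in $W$, with the sup norm. In the separable case
its ball $E$ is $Q_0$, and every separable metric space embeds in it \cite{Ah}. In the general
case, any given space embeds in $E$ once $\Lambda$ is large enough.

The ball $E$ meets the requirements of Definition \ref{univ}. Indeed, $\N$ embeds in $E$, and
$E\x E\cong E$. Lindenstrauss's formula $x\mapsto\mathrm{sign}(x)(|x|-\dist(x,V))_+$, followed
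by truncation to $[-1,1]$, is a Lipschitz retraction of $\ell_\infty(\N\x\Lambda)$ onto $E$.

Let $K$ be a complex on a set $S$ with $|S|\le|\Lambda|$; in the separable case assume that $K$
is ordinary. Let $K^+$ consist of the subsets of $S\x\N\x\Lambda$ whose projection to $S$ is a
simplex of $K$ and whose projection to $\N$ is finite. In the separable case we admit only
finite subsets, so that $K^+$ is ordinary. The projection $K^+\to K$ has a simplicial section,
and the max-homotopy shows that $[K^+]\simeq[K]$. Also, $[K^+]$ embeds in $E$.

\begin{lemma}\label{c0}
The spaces $E$ and $[K^+]$ are $V$-universal.
\end{lemma}

\begin{proof}
Let $f$ map a subspace $Z$ of $E$ to $E$ or to $[K^+]$. Using $v\mapsto(1,v_+,v_-)$ and a
bijection of index sets, choose an embedding $j$ of $Z$ into the nonnegative part of the unit
sphere of $W$. Write $x=f(z)$ as a sequence of rows $x_n$, $n\in\N$; then $\|x_n\|\to0$.

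For the target $E$, put $J(z)=j(z)$. For the target $[K^+]$, let $\bar x\in[K]$ be the
projection of $x$, and put $J(z)_{v,\mu}=\bar x_v\,j(z)_\mu$ for $v\in S$, $\mu\in\Lambda$.
In both cases $\|J(z)\|=1$ and $J$ is an embedding; in the second, $j(z)$ is recovered by taking
the supremum over $v$.

Fix $0<\eta\le\frac14$. Let $\beta_a$ be the piecewise linear function that is $0$ up to $a\eta$
and $1$ from $(a+1)\eta$ on. Put $m_0=1$ and, for $n\ge1$,
$$m_n=\sup_{k\ge n}\|x_k\|,\qquad w_n=\min\big(1-\beta_2(m_n),\ \beta_1(m_{n-1})\big),\qquad
s(z)_n=\beta_3(m_n)x_n+\eta w_nJ(z).$$
Then $s$ is uniformly continuous and $5\eta$-close to $f$. Only finitely many $w_n$ are
nonzero, at most one of the two summands in each row is nonzero, and rows of norm $1$ are
unchanged. For the target $[K^+]$, the set $\{s(z)>t\}$ projects into $\{\bar x>t\}$, meets
finitely many rows, and is finite in the separable case. So $s$ takes values in the required
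space.

Let $\nu(z)$ be the first $n$ with $m_n\le2\eta$. Then $w_{\nu(z)}=1$, and the first summand
vanishes for $n\ge\nu(z)$. Suppose that $\|s(z)-s(z')\|\le\zeta$, where $\nu(z)\ge\nu(z')$.
Row $\nu(z)$ gives $\|J(z)-wJ(z')\|\le\zeta/\eta$ for some $w\in I$. Since both vectors $J(z)$,
$J(z')$ have norm $1$, we get $1-w\le\zeta/\eta$, and so $\|J(z)-J(z')\|\le2\zeta/\eta$. Thus
$s$ is an embedding.
\end{proof}

\begin{proof}[Proof of Theorems \ref{B}, \ref{C} and \ref{D}]
Let $X$ be an ANR that embeds in $E$. Then $X\x E$ is a $V$-universal ANR, since by Lemma
\ref{c0} the second component of a map into $X\x E$ can be approximated by embeddings. Also
$X\x E\simeq X$. Theorem \ref{classify} now gives Theorem \ref{C}(a) and its general version. It
also shows that $X\cong X\x E$ if and only if $X$ is $V$-universal, which in the separable case
is Theorem \ref{C}(b).

By Theorem \ref{type}, $X\simeq[K]$ for some $K$, which is ordinary if $X$ is separable. In the
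general case, take $\Lambda$ at least as large as the vertex set of $K$. Then $X\x E$ and
$[K^+]$ are homotopy equivalent $V$-universal ANRs, so $X\x E\cong[K^+]$ by Theorem
\ref{classify}. Conversely, if $X\x E$ is homeomorphic to some $[L]$, then $X$ is a retract of
an ANR, by Lemma \ref{lip}. This proves Theorem \ref{B} and its general version. The general
version of Theorem \ref{A} follows from Lemma \ref{basic}(c) and Theorem \ref{type}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{F}]
(a) The space $C(T)$ is an absolute Lipschitz retract \cite{Li}, so its ball $B$ is a
contractible ANR. By Theorem \ref{C}(a), $B\x Q_0\cong Q_0$. The space $C(T)$ contains a copy
of $c_0$, which is complemented by Sobczyk's theorem \cite{So}. So $C(T)$ is isomorphic to
$C(T)\oplus_\infty c_0$. Balls of isomorphic spaces are homeomorphic by radial rescaling, whence
$B\cong B\x Q_0$.

(b) Now take $V=\ell_2$, with ball $E$ and sphere $\Sigma$. H\"older maps of exponent $\frac12$
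from a subset of any metric space into Hilbert space extend to the whole space \cite{Min}.
Apply this to $\id_E$ and compose with the nearest point projection; it follows that $E$ is an
ANR. The sphere is a Lipschitz retract of $E$ \cite{BS}, so it is a contractible ANR too.
Clearly $\N\x E\x E$ embeds in $E$. By Theorem \ref{classify}, it remains to show that $E$ and
$\Sigma$ are $V$-universal.

Let $f$ map $Z\subset E$ to $E$ or to $\Sigma$, and let $j\colon Z\to\Sigma$ be an embedding.
Identify the target space with $\ell_2(\N;\ell_2)$ and write $f(z)=(x_n)$. Fix a small
$\eta>0$ and a Lipschitz function $\psi\ge0$ with integral $1$, supported in $[\eta,2\eta]$.
With $\beta_2$ as in Lemma \ref{c0} and $m_0=1$, put for $n\ge1$
$$m_n=\sum_{k\ge n}\|x_k\|^2,\qquad \tilde x_n=\beta_2(m_n)x_n,\qquad
w_n=\Big(\int_{m_n}^{m_{n-1}}\psi\Big)^{1/2}.$$
The map $x\mapsto\tilde x$ is Lipschitz, $\|x-\tilde x\|^2\le3\eta$, and $w$ is a unit vector in
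$\ell_2$. Further, $w_n^2$ is the product of $m_{n-1}-m_n$ and the mean of $\psi$ on
$[m_n,m_{n-1}]$. The first factor is a bounded Lipschitz function of $x$ with values in
$\ell_1$, and the second is one with values in $\ell_\infty$. Since
$\|w-w'\|_2^2\le\sum|w_n^2-w_n'^2|$, the map $x\mapsto w$ is uniformly continuous.

If $\nu(z)$ is the first $n$ with $m_n\le2\eta$, then $w_n=0$ for $n<\nu(z)$ and $\tilde x_n=0$
for $n\ge\nu(z)$. Put
$$s(z)_n=a\tilde x_n+\eta w_nj(z),$$
where $a=\sqrt{1-\eta^2}$ for the target $E$, and $a=\sqrt{1-\eta^2}/\|\tilde x\|$ for the target
$\Sigma$. Then $s$ is a map into the required space, and it tends uniformly to $f$ as
$\eta\to0$.

Suppose that $\|s(z)-s(z')\|\le\zeta$, where $\nu(z)\ge\nu(z')$, and let $w,w'$ correspond to
$z,z'$. Summing the rows of $s(z)-s(z')$ with weights $w_n$ gives
$\|j(z)-\langle w,w'\rangle j(z')\|\le\zeta/\eta$. As $\langle w,w'\rangle\in I$, we conclude
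as before that $\|j(z)-j(z')\|\le2\zeta/\eta$. Thus $s$ is an embedding.
\end{proof}

\end{document}
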